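# A short proof of the double exponential stability of Diophantine tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounemoura, Fayad and Niederman proved that a Diophantine Lagrangian torus of an analytic or Gevrey Hamiltonian is doubly exponentially stable if its Birkhoff polynomial is stably steep. Their proof rests on the Gevrey Birkhoff normal form theorem and on Nekhoroshev's theorem for steep Gevrey Hamiltonians. We give a short, self-contained proof, with the same exponent, that quotes neither. One application of the contraction principle gives the normal form. An induction on the dimension of the span of the resonances met during a time interval replaces the geometry of resonances.

## 1. Introduction

### Notation

Let $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ and $e_k(\theta)=e^{2\pi\mathrm i k\cdot\theta}$. Vectors, including integer vectors, carry the Euclidean norm. For a multi-index $b$ we put $|b|=\sum b_i$. The open ball of radius $r$ about $0\in\mathbb R^n$ is $B_r$, and $\mathrm{pr}_\Lambda$ is the orthogonal projection onto a subspace $\Lambda$.

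We write $|D^\ell G|$ for the supremum, over the domain, of the norm of the $\ell$-linear form $D^\ell G$. Up to a factor $(2n)^\ell$, it is the supremum of the partial derivatives of order $\ell$. We set $0^0=1$.

### Statements

Let $\alpha\ge1$ and $L\ge1$. Consider an $\alpha$-Gevrey Hamiltonian on $\mathbb T^n\times B_R$,
$$H(\theta,I)=\omega\cdot I+g(\theta,I),\qquad g=O(|I|^2),\qquad |D^\ell H|\le L^{\ell+1}\ell!^\alpha\quad(\ell\ge0),\tag{1}$$
with Diophantine frequency:
$$|k\cdot\omega|\ge\gamma|k|^{-\tau}\qquad(k\in\mathbb Z^n\setminus\{0\}).\tag{2}$$

Fix $m\ge2$, and let $\mathcal P_m$ be the space of real polynomials in $n$ variables whose terms have degrees between $2$ and $m$. The *Birkhoff polynomial* $H_m\in\mathcal P_m$ is determined by
$$H(\theta,J+\partial_\theta S_m)=\omega\cdot J+H_m(J)+O(|J|^{m+1}),\qquad S_m=\sum_{2\le|b|\le m}\beta_b(\theta)J^b .\tag{3}$$
Here $\theta\cdot J+S_m$ generates the usual normalizing transformation. The coefficient of $J^b$ in (3) reads "$\omega\cdot\partial_\theta\beta_b+{}$known terms${}={}$constant", which (2) allows one to solve with a finite loss of derivatives. Consequently the error term in (3) is uniform under (1) and (2). Also, for fixed $\omega$, the map $H\mapsto H_m$ is Lipschitz on bounded subsets of some $C^\ell$, uniformly over $\omega$ satisfying (2).

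A polynomial $P_0\in\mathcal P_m$ is *$\sigma$-stably steep* if
$$\max_{0\le\eta\le\xi}\ \min_{x\in\Lambda,\ |x|=\eta}|\mathrm{pr}_\Lambda\nabla P(x)|>\sigma\xi^{m-1}\tag{4}$$
for every $P\in\mathcal P_m$ at distance less than $\sigma$ from $P_0$, every subspace $\Lambda$ with $0<\dim\Lambda<n$, and every $\xi\in(0,\sigma]$. It is *stably steep* if this holds for some $\sigma>0$. This is the definition of [BFN1], with its three constants replaced by their minimum.

An invariant torus is *doubly exponentially stable with exponent $a$* if there is $c>0$ such that, for all small $r$, solutions starting within distance $r$ of it stay within distance $2r$ for $|t|\le\exp\exp(cr^{-a})$. Throughout,
$$a=\frac1{\alpha(1+\tau)}.$$

**Theorem A.** *Assume (1), (2), and that $H_m$ is $\sigma$-stably steep for some $m\ge2$. There are $c,C,r_*>0$, depending only on $n,m,\alpha,\gamma,\tau,L,R,\sigma$, such that every solution with $|I(0)|\le r\le r_*$ satisfies*
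$$|I(t)-I(0)|\le Cr^2\qquad\text{for }|t|\le\exp\exp(cr^{-a}).$$
*In particular, $\mathbb T^n\times\{0\}$ is doubly exponentially stable with exponent $a$.*

With $m=[n^2/2+2]$, the last sentence is the main theorem, Theorem A, of [BFN1]. Their Theorem B, on families of KAM tori, is deduced from it in Section 5. That stable steepness is generic for this $m$ is a separate algebraic fact [BFN2], which we neither use nor reprove.

### Previous proofs

Morbidelli and Giorgilli [MG] discovered double exponential stability in the analytic, convex case. Their strategy, which we keep, is to make the perturbation exponentially small and then apply a Nekhoroshev estimate.

The only earlier proof of the full theorem that I know is the one in [BFN1]. It needs two substantial inputs.

- The first is the infinite-order Gevrey normal form of Mitev and Popov [MP].
- The second is a Gevrey version of Nekhoroshev's theorem [N] for steep Hamiltonians. The arXiv version of [BFN1] states it and refers to the methods of [B] and [BFN2] for its proof.

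Proofs of Nekhoroshev's theorem in the steep case either divide action space into resonant zones and blocks [N, GCB, BMM], or compose successive periodic averagings along an orbit [BN, B, BFN2]. The simplified proof of Bambusi and Langella [BL] is written for a quadratic integrable part and polynomial times, and it still uses zones, blocks and extended blocks.

### What is new

The contribution is the proof, which has three parts.

1. **Confinement (Proposition 2).** To each time interval we attach the span of all resonances met during it, and we induct on the dimension of this span. There is a single resonance threshold. There are no zones, blocks, non-overlapping lemmas or periodic approximations.
2. **Averaging (Lemma 1).** The induction needs only approximate first integrals. We obtain them from a finite formal series estimated pointwise, without flows, analytic smoothing or shrinking domains.
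3. **Normal form (Proposition 3).** For each $r$, we solve a truncated Hamilton–Jacobi equation by one contraction. This gives the exponent $a$ directly, for analytic and Gevrey Hamiltonians alike.

Several classical ideas are used. Trapping an orbit by steepness along a plane of fast drift is due to Nekhoroshev [N]. Arguing along a single orbit appears in [BN]. Approximate integrals built from Lie series are in [GG], weighted Fourier norms in [Pö1], and the volume estimate used in (9) is standard (see [BL]). Our Nekhoroshev exponents are far from those of [GCB], but this affects only the constants in Theorem A.

Besides the contraction principle, Cauchy's estimates and Taylor's formula, the proof of Theorem A uses only the standard interpolation inequality on a ball [H, Appendix A]:
$$\|E\|_{C^m}\le C\,\|E\|_{C^0}^{1-m/\ell}\,\|E\|_{C^\ell}^{m/\ell}\qquad(m\le\ell).\tag{5}$$

## 2. A Nekhoroshev estimate

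In this section $N$ is an integer, sufficiently large in terms of $n$ only, and $\lambda\ge N$. Put
$$q=m+2n+3,\qquad\delta=\lambda^{-q^n}\le\lambda^{-2n-5}.$$
Constants depending only on $n$ are absorbed into a factor $\lambda$ without comment.

Let $B\subset\mathbb R^n$ be an open ball, and let $h(I)+f(\theta,I)$ be a smooth Hamiltonian on $\mathbb T^n\times B$ with
$$|D^\ell h|\le\lambda^\ell\quad(1\le\ell\le N+1),\qquad|D^\ell f|\le\delta^7\lambda^\ell\quad(0\le\ell\le N+1).\tag{6}$$
Fix a solution $(\theta(t),I(t))$ on a compact interval $T_0$ of length at most $e^N$. For a compact interval $T\subset T_0$, define
$$\Lambda(T)=\operatorname{span}_{\mathbb R}\bigl\{k\in\mathbb Z^n:\ |k|\le\lambda^2,\ \ |k\cdot\nabla h(I(t))|\le\delta\text{ for some }t\in T\bigr\}.$$

**Lemma 1.** *For all $t,t'\in T$, the vector $I(t)-I(t')$ lies within distance $\delta$ of $\Lambda(T)$.*

*Proof.* Write $\Lambda=\Lambda(T)$. By definition, $I(T)$ lies in the open set
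$$\mathcal U=\{I\in B:\ |k\cdot\nabla h(I)|>\delta\text{ for all }k\in\mathbb Z^n\setminus\Lambda\text{ with }|k|\le\lambda^2\}.$$
Given a unit vector $v\perp\Lambda$, we construct an approximate first integral close to $v\cdot I$ on $\mathbb T^n\times\mathcal U$. Our convention is $\{u,u'\}=\partial_\theta u\cdot\partial_Iu'-\partial_Iu\cdot\partial_\theta u'$.

*Seminorms.* Consider trigonometric polynomials $u=\sum_{|k|\le\lambda^2}u_ke_k$ with $u_k\in C^\infty(\mathcal U)$. Define
$$\Pi u=\sum_{k\notin\Lambda}u_ke_k,\qquad\mathcal Lu=\sum_{k\notin\Lambda}\frac{u_k}{2\pi\mathrm i\,k\cdot\nabla h}\,e_k,\qquad\text{so that }\{\mathcal Lu,h\}=\Pi u.$$
All estimates are made at an arbitrary point $I\in\mathcal U$, using
$$|u|_\ell=\sum_k\sum_{|b|\le\ell}\frac{\delta^{2|b|}}{b!}\,|\partial^bu_k(I)|\qquad(0\le\ell\le N).$$
These seminorms increase with $\ell$ and are submultiplicative by Leibniz's rule. Since $|\partial_{\theta_i}u|_\ell\le2\pi\lambda^2|u|_\ell$ and $|\partial_{I_i}u|_{\ell-1}\le N\delta^{-2}|u|_\ell$, we have
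$$|\{u,u'\}|_{\ell-1}\le\delta^{-3}|u|_\ell\,|u'|_\ell.\tag{7}$$
Each divisor $\phi=k\cdot\nabla h$ in $\mathcal L$ satisfies $|\phi(I)|>\delta$ and, by (6),
$$|\phi-\phi(I)|_N\le\lambda^3(e^{n\lambda\delta^2}-1)\le\delta/2.$$
The geometric series gives $|1/\phi|_N\le2/\delta$. Hence $|\mathcal Lu|_\ell\le\delta^{-1}|u|_\ell$.

*Truncation.* Let $p=\sum_{|k|\le\lambda}f_ke_k$ be the truncated Fourier series of $f$. By (6),
$$|p|_N\le(3\lambda)^n\delta^7e^{n\lambda\delta^2}\le\delta^6/e.$$
Integrating by parts $N$ times in the direction of $k$ gives
$$|D(f-p)|\le\delta^7\lambda\sum_{|k|>\lambda}\Bigl(\frac{\lambda}{2\pi|k|}\Bigr)^N\le\delta^6e^{-N}.$$

*Formal normalization.* Let $z$ be an indeterminate, and compute modulo $z^{N+1}$. The sums $u=\sum_{j=1}^Nz^ju^{(j)}$, where $u^{(j)}$ has only harmonics $|k|\le j\lambda$, form a Lie algebra $\mathfrak g$. Since $N\lambda\le\lambda^2$, the operators $\Pi$ and $\mathcal L$ act on it. Set
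$$\|u\|=\sum_{j=1}^Ne^j\,|u^{(j)}|_{N+1-j}.$$
Then $\|zp\|\le\delta^6$ and $\|\mathcal Lu\|\le\delta^{-1}\|u\|$. Applying (7) with $\ell=N+2-i-j$ to the coefficients of $z^i$ and $z^j$ gives $\|\{u,u'\}\|\le\delta^{-3}\|u\|\,\|u'\|$.

For $u\in\mathfrak g$, put $X=\{\mathcal Lu,\cdot\,\}$ and
$$\Gamma(u)=-e^X(zp)-\sum_{j\ge1}\frac{X^j\,\Pi u}{(j+1)!}.$$
All series here are finite. Since $Xh=\Pi u$,
$$e^X(h+zp)=h+\Pi u-\Gamma(u).$$

The coefficient of $z^j$ in $\Gamma(u)$ depends only on $u^{(1)},\dots,u^{(j-1)}$. Therefore $\Gamma^N(0)$ is a fixed point of $\Gamma$. Moreover, if $\|u\|\le\delta^5$, then $X$ has operator norm at most $\delta$ on $\mathfrak g$, and
$$\|\Gamma(u)\|\le e^\delta\delta^6+(e^\delta-1)\delta^5\le\delta^5.$$
So the fixed point $u$ satisfies $\|u\|\le\delta^5$. For this $u$, all harmonics of $e^X(h+zp)=h+\Pi u-u$ lie in $\Lambda$, so this function Poisson-commutes with $v\cdot I$.

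*The integral.* As $X$ is a nilpotent derivation of the bracket, $e^{-X}$ preserves brackets. Hence
$$F=e^{-X}(v\cdot I)=v\cdot I+\sum_{j=1}^Nz^jF^{(j)}$$
commutes with $h+zp$ modulo $z^{N+1}$. As an identity between polynomials in $z$, this says
$$\{F,h+zp\}=z^{N+1}\{F^{(N)},p\}.$$
The element $X(v\cdot I)=v\cdot\partial_\theta\mathcal Lu$ of $\mathfrak g$ has seminorm at most $2\pi\lambda^2\delta^4$. Thus $\|F-v\cdot I\|\le\delta^3$, and in particular $|F^{(N)}|_1\le\delta^3e^{-N}$.

Now set $z=1$. The construction of $F$ does not depend on the point at which the seminorms are taken. So on all of $\mathbb T^n\times\mathcal U$ we have $|F-v\cdot I|\le\delta^3$, $|DF|\le2$, and, by (7),
$$|\{F,h+f\}|\le|\{F^{(N)},p\}|+|\{F,f-p\}|\le3\delta^6e^{-N}.$$
Integrating along the solution gives $|v\cdot(I(t)-I(t'))|\le2\delta^3+3\delta^6\le\delta$. ∎

Call $I\in B$ a *steep point* if the following three conditions hold:

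- the closed ball of radius $1/\lambda$ about $I$ lies in $B$;
- $|\nabla h(I)|\ge1/\lambda$;
- for every subspace $\Lambda$ with $0<\dim\Lambda<n$ and every $\xi\in(0,1/\lambda]$, there is $\eta\in[0,\xi]$ such that
$$|\mathrm{pr}_\Lambda(\nabla h(I+x)-\nabla h(I))|\ge\xi^m\qquad\text{for all }x\in\Lambda\text{ with }|x|=\eta.\tag{8}$$

**Proposition 2.** *If every point of $I(T_0)$ is steep, then $\operatorname{diam}I(T_0)<2/\lambda$.*

*Proof.* Let $\rho_j=\lambda^{-q^{n-j}}$. Then $\rho_0=\delta$, $\rho_n=1/\lambda$, and $\rho_{j-1}=\rho_j^q\le\lambda^{-2n-3}\rho_j^m$. We show by induction on $j=0,\dots,n$ that, for every compact interval $T\subset T_0$,
$$\dim\Lambda(T)\le j\quad\Longrightarrow\quad\operatorname{diam}I(T)<2\rho_j .$$
The case $j=0$ follows from Lemma 1, and the case $j=n$ is the proposition. Let $j\ge1$. Suppose that $\Lambda=\Lambda(T)$ has dimension at most $j$, but that $\operatorname{diam}I(T)\ge2\rho_j$.

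*The frequency is almost orthogonal to $\Lambda$ throughout $T$.* Let $t\in T$. By continuity, $t$ lies in a compact interval $T'\subset T$ with $\operatorname{diam}I(T')=2\rho_{j-1}$. The induction hypothesis forces $\dim\Lambda(T')\ge j$. Since $\Lambda(T')\subset\Lambda$, we get $\Lambda(T')=\Lambda$ and $\dim\Lambda=j$.

As $|D^2h|\le\lambda^2$, it follows that $\Lambda$ has a basis of integer vectors $k_1,\dots,k_j$ with
$$|k_i|\le\lambda^2,\qquad|k_i\cdot\nabla h(I(t))|\le\delta+2\lambda^4\rho_{j-1}\le3\lambda^4\rho_{j-1}.$$
Their Gram determinant is a positive integer, so the parallelepiped they span has volume at least $1$. The length of a vector of the dual basis of $\Lambda$ is the volume of a facet divided by this volume, hence at most $\lambda^{2(j-1)}$. Therefore
$$|\mathrm{pr}_\Lambda\nabla h(I(t))|\le3n\lambda^{2n+2}\rho_{j-1}\le\tfrac14\rho_j^m\qquad\text{for all }t\in T.\tag{9}$$

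*This contradicts steepness.* If $j=n$, then (9) contradicts $|\nabla h|\ge1/\lambda$. If $j<n$, choose $t_0,t_1\in T$ with $|I(t_1)-I(t_0)|\ge2\rho_j$. Put $I_0=I(t_0)$ and $x(t)=\mathrm{pr}_\Lambda(I(t)-I_0)$. By Lemma 1,
$$|I_0+x(t)-I(t)|\le\delta\qquad(t\in T).$$
Thus $|x(t)|$ takes every value in $[0,\rho_j]$. On the other hand, (9) gives, for all $t\in T$,
$$|\mathrm{pr}_\Lambda(\nabla h(I_0+x(t))-\nabla h(I_0))|\le\tfrac12\rho_j^m+\lambda^2\delta<\rho_j^m .$$
This contradicts (8) at $I_0$ with $\xi=\rho_j$. ∎

## 3. The normal form

In Sections 3 and 4, the letters $C,c$ denote positive constants depending only on the data listed in Theorem A, and $r$ is small in terms of these data.

**Proposition 3.** *Assume (1) and (2). For small $r$ there is a symplectic map*
$$\Phi:\mathbb T^n\times B_{3r}\to\mathbb T^n\times B_{4r},\qquad(\varphi,J)\mapsto(\theta,I),\qquad|I-J|\le Cr^2,$$
*whose image contains $\mathbb T^n\times\overline{B}_r$, such that $H\circ\Phi=h(J)+f(\varphi,J)$ and, for all $\ell\ge0$,*
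$$|D^\ell(h-\omega\cdot J)|\le Cr^2\,(C\ell/r)^\ell,\tag{10}$$
$$|D^\ell f|\le\exp(-cr^{-a})\,(C\ell^{\alpha+1}/r)^\ell,\tag{11}$$
$$|h-\omega\cdot J-H_m|\le Cr^{m+1}.\tag{12}$$

*Proof.* Let $\kappa>0$ be a small constant, to be decreased finitely many times. The constants $C,C_0,C_1,s$ below do not depend on $\kappa$. Put
$$d=\lfloor(\kappa/r)^a\rfloor,\qquad K=d^\alpha,\qquad\text{so that}\quad rK\le rK^{1+\tau}\le\kappa.$$

**Step 1: the contraction.** For $|b|\ge2$, let $g_b(\theta)=\partial_I^bg(\theta,0)/b!$. By (1) and the inequality $(i+j)!\le2^{i+j}\,i!\,j!$, its Fourier coefficients satisfy
$$|k|^\ell\,|(g_b)_k|\le C^{|b|}|b|!^\alpha\,C_0^\ell\,\ell!^\alpha\qquad(\ell\ge0).$$
Take $\ell=\lfloor3s|k|^{1/\alpha}\rfloor$, where $3s=(eC_0)^{-1/\alpha}$. This gives $|(g_b)_k|\le C^{|b|}|b|!^\alpha e^{-3s|k|^{1/\alpha}}$. Hence $\|g_b\|\le C^{|b|}|b|!^\alpha$ in the space $\mathcal A$ of functions on $\mathbb T^n$ with finite norm
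$$\|w\|=\sum_k|w_k|\,e^{2s|k|^{1/\alpha}}.$$
This space is a Banach algebra, because $k\mapsto|k|^{1/\alpha}$ is subadditive. We give $\mathcal A^n$ the maximum norm.

Let $P(\theta,I)=\sum_{2\le|b|<d}g_b(\theta)I^b$. For $2\le j<d$ we have $j!\le2d^{j-2}$, so $\sum_{|b|=j}\|g_b\|\le C^jK^{j-2}$. Since $rK\le\kappa$ is small, summing over $j$ gives, for $x,y\in\mathcal A^n$ of norm at most $6r$,
$$\|P(\cdot,x)\|\le C_1r^2,\qquad\|P(\cdot,x)-P(\cdot,y)\|\le C_1r\,\|x-y\|.$$
Define
$$\mathcal Sw=-\sum_{0<|k|\le K}\frac{w_k}{2\pi\mathrm i\,k\cdot\omega}\,e_k .$$
By (2), $\|\partial_\theta\mathcal Sw\|\le\gamma^{-1}K^{1+\tau}\|w\|\le\kappa(\gamma r)^{-1}\|w\|$. Take $\kappa\le\gamma/(2C_1)$. Then, for $J\in\mathbb C^n$ with $|J|<5r$, the map
$$w\longmapsto P(\cdot,\,J+\partial_\theta\mathcal Sw)$$
is a $\frac12$-contraction of the ball $\|w\|\le C_1r^2$ into itself. Its fixed point $w(J)$ is the uniform limit of the iterates of $0$. It is therefore holomorphic in $J$, and real-valued for real $J$.

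Put
$$S=\mathcal Sw,\qquad h(J)=\omega\cdot J+w_0(J),\qquad w^>=\sum_{|k|>K}w_ke_k .$$
Cauchy's estimates give (10). Since $\omega\cdot\partial_\theta S+w=w_0+w^>$, we have for real arguments
$$H(\theta,I)=h(J)+w^>(\theta,J)+(g-P)(\theta,I),\qquad\text{where }I=J+\partial_\theta S(\theta,J).\tag{13}$$

**Step 2: the map $\Phi$.** The function $S$ has only harmonics $|k|\le K$, with $|S_k|\le Cr^2|k|^\tau e^{-2s|k|^{1/\alpha}}$. Summing, and then using Cauchy's estimates in $J$, we get for $|\operatorname{Im}\theta|\le1/K$ and $|J|<4r$
$$|S|+|\partial_\theta S|\le Cr^2,\qquad|\partial_JS|+|\partial_\theta\partial_JS|\le Cr.$$
Let $|\operatorname{Im}\varphi|<r$ and $|J|<4r$. Since $1/K\ge r/\kappa$ and $\kappa$ is small, $\theta\mapsto\varphi-\partial_JS(\theta,J)$ is a contraction of the strip $|\operatorname{Im}\theta|\le1/K$ into itself. So the equations
$$\varphi=\theta+\partial_JS(\theta,J),\qquad I=J+\partial_\theta S(\theta,J)$$
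define a holomorphic map $\Phi(\varphi,J)=(\theta,I)$, with $|\theta-\varphi|\le Cr$ and $|I-J|\le Cr^2$.

This map is real for real arguments. It is symplectic because it has the generating function $\theta\cdot J+S$. For real $(\theta,I)$ with $|I|\le r$, the map $J\mapsto I-\partial_\theta S(\theta,J)$ is a contraction of $\overline B_{2r}$ into itself. Hence $(\theta,I)\in\Phi(\mathbb T^n\times B_{3r})$.

**Step 3: the remainder.** We claim that both $G=w^>$ and $G=g-P$ satisfy, on $\mathbb T^n\times B_{4r}$,
$$|D^\ell G|\le e^{-sd}(C/r)^\ell\,\ell!^\alpha\qquad(\ell\ge0).\tag{14}$$

For $w^>$, this follows from $\|w\|\le C_1r^2\le1$, Cauchy's estimates in $J$, and the bound
$$|k|^je^{-2s|k|^{1/\alpha}}\le C^jj!^\alpha e^{-sd}\qquad(|k|>K).$$

For $g-P$, consider a partial derivative of order $\ell$ that involves $j$ differentiations in $I$. It is bounded by
$$C^{\ell+d}(\ell+d)!^\alpha\,r^{d-j}.$$
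When $j<d$ this is Taylor's formula at $I=0$, where the derivative vanishes to order $d-j$. When $j\ge d$ it follows directly from (1). The bound is at most $(C/r)^\ell\ell!^\alpha(CKr)^d$, and $CKr\le C\kappa\le e^{-s}$ for small $\kappa$. This proves (14).

By (13), $f=H\circ\Phi-h$ is a sum of two terms $G\circ\psi$, where $\psi(\varphi,J)$ is $(\theta,J)$ or $(\theta,I)$. Fix a real point $x\in\mathbb T^n\times B_{3r}$ and $\ell\ge1$. By Step 2 and Cauchy's estimates, $\psi$ is $C$-Lipschitz on the complex ball of radius $r/2$ about $x$.

Let $Q$ be the Taylor polynomial of degree $\ell$ of $G$ at $\psi(x)$. By (14),
$$|Q(\psi(x)+y)|\le e^{-sd}\exp(C\ell^\alpha|y|/r)\qquad(y\in\mathbb C^{2n}).$$
So the holomorphic function $Q\circ\psi$ is bounded by $2e^{-sd}$ on a complex ball of radius $r/(C\ell^\alpha)$ about $x$. It has the same derivatives of order $\ell$ at $x$ as $G\circ\psi$. Cauchy's estimates now give
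$$|D^\ell f|\le4e^{-sd}(C\ell^{\alpha+1}/r)^\ell .$$
This also holds for $\ell=0$, by (14). As $\kappa$ is now fixed, we obtain (11).

**Step 4: comparison with $H_m$.** Given $J\in B_{3r}$, let $\theta$ be a maximum point of $S(\cdot,J)-S_m(\cdot,J)$ on $\mathbb T^n$. There $\partial_\theta S=\partial_\theta S_m$, so the left sides of (3) and (13) are equal. Comparing the right sides and using (14) gives (12). ∎

## 4. Proof of Theorem A

We apply Section 2 to the Hamiltonian $h+f$ of Proposition 3, with $B=B_{3r}$. With $c$ as in (11), define $\lambda$ and $N$ by
$$\delta^7=\lambda^{-7q^n}=\exp(-cr^{-a}),\qquad N=\lfloor\lambda^{1/(\alpha+2)}\rfloor .$$
Then $\lambda\ge N\ge\exp(c'r^{-a})$ for a constant $c'>0$. For small $r$ it follows that $1/\lambda\le r^m$, and that $C\ell^{\alpha+1}/r\le\lambda$ for all $\ell\le N+1$. Hence (10) and (11) imply (6).

**Every $J\in\overline B_{2r}$ is a steep point.** The first condition holds because $1/\lambda<r$. The second holds because $|\nabla h|\ge|\omega|-Cr\ge\gamma/2$.

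For the third, let $E(x)=h(rx)-r\,\omega\cdot x-H_m(rx)$ on $B_3$, and take $\ell=2m(m+1)$. By (12) and (10), $\|E\|_{C^0}\le Cr^{m+1}$ and $\|E\|_{C^\ell}\le C$. So (5) gives $\|E\|_{C^m}\le Cr^{m+1/2}$. Scaling back, all derivatives of $h-\omega\cdot J-H_m$ of order at most $m$ are $O(\sqrt r)$ on $B_{3r}$.

Let $T_J^mh\in\mathcal P_m$ consist of the terms of degrees $2,\dots,m$ in the Taylor expansion of $h$ at $J$. We have shown that $T_J^mh=H_m+O(\sqrt r)$, so $T_J^mh$ satisfies (4). By (10), $|D^{m+1}h|\le Cr^{1-m}$. Thus for $|x|\le\xi\le1/\lambda\le r^m$,
$$|\nabla h(J+x)-\nabla h(J)-\nabla(T_J^mh)(x)|\le Cr^{1-m}\xi^m\le Cr\,\xi^{m-1}.$$
Since $(\sigma-Cr)\xi^{m-1}\ge\xi^m$ for small $r$, inequality (8) follows from (4).

**Conclusion.** An initial condition with $|I(0)|\le r$ equals $\Phi(\varphi(0),J(0))$ for some point with $|J(0)|\le r+Cr^2$. Follow the solution of $h+f$ from this point, in either direction of time. As long as $|t|\le e^N$ and $J$ has remained in $\overline B_{2r}$, Proposition 2 gives
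$$|J(t)-J(0)|<2/\lambda\le2r^2 .$$
So $J$ cannot reach the boundary of $B_{2r}$. The solution therefore exists, and satisfies this estimate, for all $|t|\le e^N$.

Its image under $\Phi$ is the given solution of $H$. Hence $|I(t)-I(0)|\le Cr^2$ for $|t|\le e^N$, and $e^N\ge\exp\exp(c'r^{-a})$. ∎

## 5. Families of KAM tori

Let $W\subset\mathbb R^n$ be a bounded domain, and let $H_\varepsilon=h(I)+\varepsilon f(\theta,I)$, where $h$ and $f$ are now $\alpha$-Gevrey functions on $\overline W$ and $\mathbb T^n\times\overline W$. As in [BFN1], assume that $h$ is Kolmogorov non-degenerate, with $\nabla h:\overline W\to\overline\Omega$ a diffeomorphism.

Fix $\tau>n-1$ and a small $\gamma>0$. Let $\Omega_{\gamma,\tau}$ be the set of $\omega\in\Omega$ that satisfy (2) and are at distance at least $\gamma$ from $\partial\Omega$. Put $I_\omega=(\nabla h)^{-1}(\omega)$.

For the existence of the tori we quote the KAM theorem: see [Pö2] for $\alpha=1$ and [Po, Theorem 1.1] for $\alpha>1$. (For $n=1$ the tori are simply energy curves.)

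> There is $A>0$ such that, for small $\varepsilon$ and every $\omega\in\Omega_{\gamma,\tau}$, there is a Lagrangian embedding $(U,V):\mathbb T^n\to\mathbb T^n\times W$ that conjugates $\dot\varphi=\omega$ to the flow of $H_\varepsilon$ on its image $\mathcal T_\omega$, and
> $$|D^\ell(U-\mathrm{id},\,V-I_\omega)|\le\sqrt\varepsilon\,A^{\ell+1}\ell!^\alpha\qquad(\ell\ge0).$$
> The measure of the complement of these tori in $\mathbb T^n\times W$ tends to $0$ with $\gamma$. It is $O(\gamma)$ if $\partial W$ is piecewise smooth.

**Theorem B.** *Suppose that $T_I^mh$ is stably steep for every $I\in\overline W$. Then, for small $\varepsilon$, all the tori $\mathcal T_\omega$, $\omega\in\Omega_{\gamma,\tau}$, are doubly exponentially stable with exponent $a$. The constants are independent of $\omega$ and $\varepsilon$.*

Since $\gamma$ is arbitrarily small and $\tau>n-1$ is arbitrary, this gives Theorem B of [BFN1], with every exponent below $1/(\alpha n)$. The proof in [BFN1] uses Popov's simultaneous Gevrey normal form along the whole family. Here it suffices to treat one torus at a time.

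*Proof.* Put
$$\Psi(\varphi,J)=\bigl(U(\varphi),\ V(\varphi)+DU(\varphi)^{-\top}J\bigr)$$
on $\mathbb T^n\times B_R$, with $R>0$ small and independent of $\omega$ and $\varepsilon$. We have $\Psi^*(I\cdot d\theta)=V\cdot dU+J\cdot d\varphi$. The form $V\cdot dU$ is closed because $\mathcal T_\omega$ is Lagrangian, so $\Psi$ is symplectic.

On $J=0$ the flow of $H_\varepsilon\circ\Psi$ is $\dot\varphi=\omega$, $\dot J=0$. Gevrey classes are stable under products, reciprocals and composition. Hence, up to an additive constant, $H_\varepsilon\circ\Psi$ has the form (1), with $L$ independent of $\omega$ and $\varepsilon$.

In every $C^\ell$ norm, $H_\varepsilon\circ\Psi$ is $O(\sqrt\varepsilon)$-close to $h(I_\omega+J)$, whose Birkhoff polynomial is $T_{I_\omega}^mh$. By the remarks after (3), the Birkhoff polynomial of $H_\varepsilon\circ\Psi$ is $T_{I_\omega}^mh+O(\sqrt\varepsilon)$, uniformly in $\omega$.

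A polynomial within $\sigma/2$ of a $\sigma$-stably steep one is $\sigma/2$-stably steep. By compactness of $\overline W$, these Birkhoff polynomials are therefore stably steep with a common constant when $\varepsilon$ is small. So Theorem A applies with uniform constants.

Finally, $\mathcal T_\omega$ is the graph of $V\circ U^{-1}$, whose Lipschitz constant is $O(\sqrt\varepsilon)$. Thus the distance from $\Psi(\varphi,J)$ to $\mathcal T_\omega$ is $(1+O(\sqrt\varepsilon))|J|$. A solution starting within distance $r$ of $\mathcal T_\omega$ therefore stays within distance $(1+O(\sqrt\varepsilon))r+O(r^2)<2r$ for $|t|\le\exp\exp(cr^{-a})$. ∎
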